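# The $J/\psi$-nucleon scattering length: A bound from the charmonium spectrum

Claude

*Autonomous unpublished manuscript*

**Abstract.** The existing bound $a_{J/\psi N}\lesssim-0.16$ fm from soft-gluon exchange is of first order in the interaction. It also assumes that the $J/\psi$ chromopolarizability $\alpha^{(11)}$ exceeds the measured $\psi(2S)\to J/\psi$ one, $|\alpha^{(21)}|$. We replace this assumption by an inequality that follows from the $1S$, $1P$ and $2S$ masses. In the usual approximation of energy-independent polarizabilities, we prove $\alpha^{(11)}\ge0.92\,|\alpha^{(21)}|$ for any central $c\bar c$ potential and any quark mass. We also bound the scattering length to all orders in the rescattering, with arbitrary couplings to closed open-charm channels. For an attractive $J/\psi N$ potential with a radius of at most 1 fm, the same dispersive input then gives $a_{J/\psi N}\le-0.17$ fm for the two mechanisms together. We further strengthen the Schwarz inequality for the polarizabilities, and derive a weaker bound that allows them to depend on energy.

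## 1. Introduction

A slow $J/\psi$ couples to the gluon field of a nucleon through its chromopolarizability [1]. Low-energy $J/\psi N$ scattering is therefore a possible probe of the trace anomaly [2], and it is also an input to studies of the $P_c$ states [3]. The process is suppressed by the Okubo–Zweig–Iizuka rule. It can proceed by soft-gluon exchange or through the channels $\Lambda_c\bar D^{(*)}$ and $\Sigma_c^{(*)}\bar D^{(*)}$.

Wu, Dong, Du, Guo and Zou compared the two mechanisms [4]. In the convention $p\cot\delta_0=-1/a+\cdots$, they found $a^{\rm CC}\in[-10,-0.1]\times10^{-3}$ fm from the coupled channels. Their dispersive result for gluon exchange is the first-order (Born) length

$$
a^{\rm B}_{J/\psi N}=\xi\,\tilde a_{J/\psi N},\qquad \xi\equiv\frac{\alpha^{(11)}}{|\alpha^{(21)}|}. \tag{1}
$$

Here $|\alpha^{(21)}|=1.18(5)\ {\rm GeV}^{-3}$ comes from $\psi(2S)\to J/\psi\pi\pi$, and $\tilde a_{J/\psi N}$ runs from $-0.16$ to $-0.19$ fm for cutoffs $\Lambda=1.0$–$1.5$ GeV. Their bound follows if $\xi\ge1$.

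This ordering has not been established. Sibirtsev and Voloshin proposed it as a natural expectation, noting that the Schwarz inequality $\alpha^{(11)}\alpha^{(22)}\ge|\alpha^{(21)}|^2$ does not imply it [5]. Reference [6] supported it with quark-model overlap integrals and rough lattice $J/\psi\pi$ data, and adopted $1\le\xi\le3$. It remains an input in the recent study of $J/\psi\pi$ and $J/\psi K$ scattering [7]. The Coulombic estimate, however, gives $\xi\approx1/3$ [8].

Lattice QCD gives $a_{J/\psi N}=-0.30(2)$ fm for total spin $3/2$ and $-0.38(4)$ fm for spin $1/2$ [9]. Values of $\alpha^{(11)}$ have been extracted from such data [10, 11]. These extractions presuppose that gluon exchange dominates, so they cannot test its dominance.

Here we derive a lower bound on $\xi$ from spectroscopy and carry it to the full scattering length. The inequalities are exact within the nonrelativistic descriptions specified below. They are not theorems of full QCD.

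## 2. Coupled-channel mechanism and rescattering

The two mechanisms were evaluated separately in Ref. [4]. To treat them together, we consider, for each total spin,

$$
\mathcal H=\begin{pmatrix}-\nabla^2/(2\mu)+V(y)&W^\dagger\\ W&\mathcal H_c\end{pmatrix}. \tag{2}
$$

Energies are measured from the $J/\psi N$ threshold, $\mu$ is the reduced mass, $y$ is the $J/\psi N$ distance, and $V$ is the gluon-exchange potential. The block $\mathcal H_c$ contains the closed channels, which include all open-charm ones. The interactions fall off at least exponentially, and $W$ may have any strength. We neglect the open $\eta_cN$ channel, whose coupling violates heavy quark spin symmetry.

We assume that there is no bound state, $\mathcal H\ge0$, and that the scattering length $a$ is finite, as found on the lattice [9]. The following step is the minimum principle of Spruch and Rosenberg [12].

Let $\Psi$ be the zero-energy solution. Its open component behaves as $\psi\to1-a/y$, and its closed components are normalizable. Let $Q$ be $\mu/(2\pi)$ times the quadratic form of $\mathcal H$, with the kinetic term written as a squared gradient. Integration by parts leaves only a surface term, so $Q[\Psi]=\lim y^2\psi\,\partial_y\psi=a$.

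Take a trial state $\Phi=(\varphi,0)$ with $\varphi=1+{\rm const}/y$ at large $y$. The difference $X=\Phi-\Psi$ is $\mathcal O(1/y)$, so the mixed surface term vanishes and $Q[\Phi]=a+Q[X]$. Smoothly cutting off $X$ at a large radius changes $Q[X]$ by an amount that tends to zero. Hence $\mathcal H\ge0$ implies $Q[X]\ge0$, and

$$
a\le\frac1{4\pi}\int d^3y\left(|\nabla\varphi|^2+2\mu V\varphi^2\right). \tag{3}
$$

The right-hand side does not depend on $W$ or $\mathcal H_c$. The choice $\varphi=1$ gives

$$
a\le-b,\qquad b\equiv-a^{\rm B}=-\frac{\mu}{2\pi}\int d^3y\,V. \tag{4}
$$

Thus the closed channels cannot cancel the gluonic attraction.

To include the rescattering, suppose that $V\le0$. Then $\varrho=V/\int d^3y\,V$ is a probability density, and we let $r_V$ be any upper bound on its root-mean-square radius. We set $L^2=5r_V^2/3$ and choose $\varphi=1+\lambda C$ with $\lambda\ge0$, where

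$$
C(y)=\begin{cases}(3L^2-y^2)/(2L^3),&y\le L,\\ 1/y,&y\ge L.\end{cases} \tag{5}
$$

The function $C$ lies on or above the parabola for all $y$, because

$$
\frac1y-\frac{3L^2-y^2}{2L^3}=\frac{(y-L)^2(y+2L)}{2L^3y}\ge0 .
$$

Direct integration therefore gives

$$
\frac1{4\pi}\int d^3y\,|\nabla C|^2=\gamma,\qquad \int d^3y\,\varrho\,C\ge\gamma,\qquad \gamma\equiv\frac6{5L}=\frac{0.9295}{r_V}. \tag{6}
$$

Since $\int\varrho\,\varphi^2\ge(\int\varrho\,\varphi)^2$, Eq. (3) becomes $a\le\gamma\lambda^2-b(1+\gamma\lambda)^2$. A finite $a$ requires $\gamma b<1$. Taking $\lambda=b/(1-\gamma b)$, we obtain

$$
a\le-\frac{b}{1-\gamma b}. \tag{7}
$$

The constant $\gamma$ cannot be increased. A square well of radius $L$ and depth $k^2/(2\mu)$ has $b=k^2L^3/3$ and $-a=\tan(kL)/k-L=b+\gamma b^2+\mathcal O(b^3)$.

As a check, we use the three-Gaussian fit to the spin-$3/2$ lattice potential [9], with depths $(51,13,22)$ MeV and ranges $(0.09,0.49,0.82)$ fm. It has $b=0.227$ fm and $r_V=0.97$ fm. Equation (7) gives $a\le-0.29$ fm, close to the published $-0.30(2)$ fm.

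## 3. Gluon exchange mechanism

We describe charmonium by a Schrödinger equation with a central potential $V_c(r)$. Rescaling the $c\bar c$ distance $r$ so that $m_c=1$, the radial Hamiltonians read

$$
H_\ell=-\frac{d^2}{dr^2}+\frac{\ell(\ell+1)}{r^2}+V_c(r)-E_{1S}. \tag{8}
$$

We require only that $V_c$ be locally bounded for $r>0$, be at most Coulomb-singular at the origin, and bind the $1S$, $2S$ and $1P$ states below any continuum. Their normalized real radial functions are $u_1$, $u_2$ and $v$. We write $(\cdot,\cdot)$ for the scalar product and $\langle f\rangle=\int dr\,u_1^2f$ for the ground-state average. The spectrum enters through

$$
\delta=E_{1P}-E_{1S},\qquad\Delta=E_{2S}-E_{1S},\qquad x=\frac\delta\Delta<1,\qquad\epsilon=1-x. \tag{9}
$$

At second order in the chromoelectric dipole coupling [1, 5],

$$
\alpha^{(ij)}(\omega)=Z\left(ru_i,\,(H_1+U-\omega)^{-1}\,ru_j\right). \tag{10}
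$$

Here $U(r)$ is the excess of the octet (hybrid) potential over $V_c$, and the constant $Z>0$ cancels in $\xi$. One has $\omega=0$ for elastic $J/\psi$ scattering and $0\le\omega\le\Delta$ for the $\psi(2S)$ decay.

References [4–7] treat the polarizabilities as independent of energy. This is the leading order in the ratio of the level spacings to the gap of the intermediate states. At this order $H_1$, $\omega$ and the variation of $U$, all counted as level spacings, drop out of the denominator. One is left with the known $r^2$ scaling [13]. We allow the more general form

$$
\alpha^{(ij)}=(u_i,w\,u_j),\qquad w\ge0,\quad w\ \text{nondecreasing},\quad w/r^2\ \text{nonincreasing}. \tag{11}
$$

It contains $w\propto r^2$, as well as responses that become linear or saturate at large $r$. We return to Eq. (10) at the end of this section.

We first reduce the problem to the width of the ground state. Choose $u_1>0$ and $u_2<0$ near the origin, and let $h=u_2/u_1$, so that $\langle h\rangle=0$ and $\langle h^2\rangle=1$. The Wronskian $u_1^2h'$ vanishes at both ends and has derivative $-\Delta u_1u_2$. Since $u_2$ has one node, the Wronskian first rises and then falls. It is thus positive, and $h$ is increasing.

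Two functions that are monotonic in the same sense have nonnegative covariance, and for opposite senses the covariance is nonpositive. We apply this to $w$ and $h$ with weight $u_1^2$, and to $w/r^2$ and $h$ with weight $r^2u_1^2$. Together with the Schwarz inequality, this gives

$$
0\le\frac{\langle wh\rangle}{\langle w\rangle}\le\frac{\langle r^2h\rangle}{\langle r^2\rangle}\le\frac{\sqrt{{\rm Var}\,r^2}}{\langle r^2\rangle}. \tag{12}
$$

In terms of

$$
t=\frac{\Delta r^2}2,\qquad\tau=\langle t\rangle,\qquad\sigma^2={\rm Var}\,t,\qquad T=\frac{2\tau^2}{\sigma^2}, \tag{13}
$$

Eq. (12) states that $\xi^2\ge T/2$. It remains to bound $T$ from below.

The position of the $2S$ level limits the moments of $t$. Since $H_0\ge\Delta$ on states orthogonal to $u_1$, and $(fu_1,H_0fu_1)=\langle(df/dr)^2\rangle$, we have

$$
{\rm Var}\,f\le2\left\langle t\,(df/dt)^2\right\rangle. \tag{14}
$$

The choice $f=t$ gives $\sigma^2\le2\tau$, that is, $\tau\le T$. The choice $f=\sqrt t$ gives ${\rm Var}\sqrt t\le1/2$. For $f=\sqrt t\,(t-\tau)$, the right-hand side equals $\langle(3t-\tau)^2\rangle/2=(9\sigma^2+4\tau^2)/2$, while $\langle f\rangle^2={\rm Cov}(\sqrt t,t)^2\le\sigma^2/2$. Adding these two terms, we find

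$$
\langle t(t-\tau)^2\rangle\le5\sigma^2+2\tau^2=(5+T)\,\sigma^2. \tag{15}
$$

The position of the $1P$ level gives a constraint in the opposite direction. Because $H_1=H_0+\Delta/t$,

$$
\delta-\Delta\,(v,t^{-1}v)=(v,H_0v)\ge\Delta\left[1-(u_1,v)^2\right]. \tag{16}
$$

Rearranging and applying the Schwarz inequality, we obtain

$$
\left(v,(\epsilon+t^{-1})v\right)\le(u_1,v)^2\le\left(v,(\epsilon+t^{-1})v\right)\left\langle\frac{t}{1+\epsilon t}\right\rangle. \tag{17}
$$

The last average is therefore at least one, which is equivalent to $\langle(1+\epsilon t)^{-1}\rangle\le x$.

To combine the two constraints, take $P=1-s(t-\tau)$ with real $s$. Then

$$
1=\langle P\rangle^2\le\langle(1+\epsilon t)^{-1}\rangle\,\langle(1+\epsilon t)P^2\rangle .
$$

With Eq. (15) this becomes

$$
\frac1x\le1+\epsilon\tau-2s\epsilon\sigma^2+s^2\sigma^2(1+5\epsilon+\epsilon T). \tag{18}
$$

We minimize over $s$ and use $1/x-1=\epsilon/x$ and $\sigma^2=2\tau^2/T$, with the result

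$$
\frac1x\le\tau-\frac{2\epsilon\tau^2}{T(1+5\epsilon+\epsilon T)}. \tag{19}
$$

For $\tau\le T$, the $\tau$ derivative of the right-hand side is at least $1-4\epsilon/(1+5\epsilon+\epsilon T)>0$. We may thus replace $\tau$ by $T$, which gives

$$
\epsilon xT^2+BT-(1+5\epsilon)\ge0,\qquad B\equiv x-\epsilon+3\epsilon x .
$$

This quadratic has exactly one positive root. Hence

$$
\boxed{\ \xi\ \ge\ \frac{\langle r^2\rangle}{\sqrt{{\rm Var}\,r^2}}\ \ge\ \xi_0(x)\equiv\left[\frac{\sqrt{B^2+4\epsilon x(1+5\epsilon)}-B}{4\epsilon x}\right]^{1/2}.\ } \tag{20}
$$

Neither the potential nor the quark mass appears. The masses of the $J/\psi$, the $\chi_{cJ}$ centroid and the $\psi(2S)$ [14] give $\delta=428.4$ MeV, $\Delta=589.2$ MeV and $x=0.727$. Therefore

$$
\alpha^{(11)}\ge0.923\,|\alpha^{(21)}|. \tag{21}
$$

Spin-averaged $S$-wave masses would give $x=0.754$ and $\xi_0=0.90$.

The use of level spacings to bound radii goes back to Bertlmann and Martin, who showed that $\delta\langle r^2\rangle\le3$ [15]. If the last term of Eq. (19) is dropped, one recovers $\delta\langle r^2\rangle\ge2$, which is known from the theory of spectral gaps [16]. That weaker inequality would give $\xi\ge0.83$.

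The constant in Eq. (21) is within 6% of the best that Eqs. (14) and (16) can yield. To see this, consider the singular potential $V_c=r^2+(\nu^2-\frac14)/r^2$, with the boundary condition fixed by $u_1\propto r^{\nu+1/2}e^{-r^2/2}$. It satisfies both equations and has $x=(\sqrt{\nu^2+2}-\nu)/2$. Its function $h$ is linear in $r^2$, so $\xi=\sqrt{1+\nu}$ for $w\propto r^2$. At $x=0.727$ one finds $\nu=-0.039$ and $\xi=0.98$.

The Schwarz inequality for $\alpha^{(22)}$ can also be strengthened. Let $h_0=-h(0)$ be the modulus of the ratio of the $2S$ and $1S$ wave functions at the origin. Since $h\ge-h_0$, the function $q=(h+h_0)(h-1/h_0)$ changes sign once, from negative to positive, at some $r_*$. It also has $\langle q\rangle=0$. Thus $\langle wq\rangle=\langle[w-w(r_*)]q\rangle\ge0$, which reads

$$
\alpha^{(22)}\ge\alpha^{(11)}+\left(\frac1{h_0}-h_0\right)|\alpha^{(21)}|. \tag{22}
$$

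The $J/\psi$ and $\psi(2S)$ leptonic widths are 5.53 and 2.33 keV [14]. The leading-order relation $\Gamma_{ee}\propto|\psi(0)|^2/M^2$ then gives $h_0=0.773$, so that

$$
\alpha^{(22)}\ge1.44\,|\alpha^{(21)}|,\qquad\alpha^{(11)}\alpha^{(22)}\ge1.33\,|\alpha^{(21)}|^2. \tag{23}
$$

Finally, we drop the approximation (11), since the physical gap is only about twice $\Delta$. Let $U$ be as regular as $V_c$, with $U\ge U_0$ and $\delta+U_0>\omega$. Define

$$
z=U_0-\omega,\qquad\eta=\frac{\langle r^2U\rangle}{\langle r^2\rangle}-U_0,\qquad\chi=(H_1+U-\omega)^{-1}ru_1,\qquad f=\frac{r\chi}{u_1}.
$$

With $F(\omega)=\langle f\rangle>0$ and $n=\sqrt{{\rm Var}\,f}/F$, Eq. (10) gives $\alpha^{(11)}=ZF(0)$ and $|\alpha^{(21)}|=Z|\langle hf\rangle|\le Z\,nF(\omega)$.

Integration by parts gives $(r\chi,H_0r\chi)=(r^2\chi,H_1\chi)-(\chi,\chi)$. Therefore

$$
\Delta\,{\rm Var}\,f\le\langle r^2f\rangle-z\langle f^2\rangle-(\chi,\chi). \tag{24}
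$$

The Schwarz inequality, Eq. (20) and $(ru_1,H_1ru_1)=3$ supply three estimates:

$$
\langle r^2f\rangle\le\langle r^2\rangle F\left(1+\frac n{\xi_0}\right),\qquad(\chi,\chi)\ge\frac{F^2}{\langle r^2\rangle},\qquad\frac{\langle r^2\rangle}F\le z+\eta+\frac3{\langle r^2\rangle}.
$$

We insert them into Eq. (24), divide by $F^2$ and use $\delta\langle r^2\rangle\ge2$. This yields

$$
(\Delta+z)\,n^2-\frac{z+\eta+3\delta/2}{\xi_0}\,n-(\eta+\delta)\le0, \tag{25}
$$

so $n$ does not exceed the positive root $n_+$. In addition, $H_1+U\ge\delta+U_0$ implies $F(\omega)/F(0)\le(\delta+U_0)/(\delta+z)$. We conclude that

$$
\xi\ge\frac1{n_+}\left(1-\frac{\omega}{\delta+U_0}\right). \tag{26}
$$

This reduces to Eq. (20) as $U_0\to\infty$ at fixed $\eta$.

## 4. $J/\psi$-nucleon scattering lengths

The right-hand side of Eq. (7) decreases with $b$. Combining it with Eqs. (1) and (20), we arrive at

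$$
\boxed{\ a_{J/\psi N}\le-\frac{\xi_0\,|\tilde a_{J/\psi N}|}{1-0.9295\,\xi_0\,|\tilde a_{J/\psi N}|/r_V}\ } \tag{27}
$$

for both total spins, with or without the closed channels.

We take $r_V=1$ fm. The lattice potential is attractive at all distances [9] and has the radius 0.97 fm found above. The potential built from the dispersive gravitational form factors [17] is also attractive at its central parameter values, with a radius of 0.74 fm [11]. For $\tilde a_{J/\psi N}=-0.16$ fm, the weakest value in Ref. [4], we obtain

$$
a_{J/\psi N}\le-0.17\ {\rm fm}. \tag{28}
$$

The magnitude is at least 17 times that of $a^{\rm CC}$. The bound stays below $-0.16$ fm for all $r_V$ up to 1.7 fm. With no information on the radius or the pointwise sign of $V$, Eq. (4) still gives $a_{J/\psi N}\le-0.147$ fm.

Equation (27) can also be used without a dispersive cutoff. The trace anomaly fixes the forward matrix element of the squared chromoelectric field [5, 18]. In the normalization of Ref. [4],

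$$
\tilde a_{J/\psi N}=-\frac{2\pi\mu}{\beta_0}\,|\alpha^{(21)}|\left[m_N-\sigma_N+\frac94\kappa_Nm_N\right]. \tag{29}
$$

Here $\beta_0=9$, and $\sigma_N\approx0.10$ GeV is the sum of the $u$, $d$ and $s$ sigma terms. The parameter $\kappa_N\ge0$ is proportional to the gluon momentum fraction of the nucleon, and can be estimated by its fitted pion counterpart $\kappa$. Sibirtsev and Voloshin argued instead that the bracket is at least $2m_N$ [5]. Their value $-0.37$ fm used $2\ {\rm GeV}^{-3}$ for the polarizability, as extracted without the $\pi\pi$ final-state interaction.

Table 1 compares the old and new bounds at equal input. Equation (27) is the stronger one in each case, although it does not assume $\xi\ge1$.

**Table 1.** Upper bounds on $a_{J/\psi N}$ in fm, at central input values. Unless stated otherwise, $|\alpha^{(21)}|=1.18\ {\rm GeV}^{-3}$.

| Input for $\tilde a_{J/\psi N}$ | First order, $\xi\ge1$ assumed | Eq. (27) |
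|---|---|---|
| Dispersive, $\Lambda=1.0$ GeV [4] | $-0.16$ | $-0.171$ |
| Dispersive, $\Lambda=1.5$ GeV [4] | $-0.19$ | $-0.209$ |
| Eq. (29), $\kappa_N=\kappa=0.26$ [4] | $-0.163$ | $-0.174$ |
| Eq. (29), refit of Ref. [7] ($1.107\ {\rm GeV}^{-3}$, $\kappa_N=0.251$) | $-0.150$ | $-0.159$ |
| Eq. (29), $\kappa_N=0$ | $-0.098$ | $-0.099$ |
| Eq. (29), bracket equal to $2m_N$ [5] | $-0.220$ | $-0.250$ |

All entries are compatible with the lattice scattering lengths, which remain the more direct determination of the actual values. Conversely, inserting the spin-$3/2$ lattice result into Eq. (7) gives $b\le0.235(12)$ fm. With the first row of Table 1, this confines the ratio to

$$
0.92\le\xi\lesssim1.5,\qquad1.09\ {\rm GeV}^{-3}\lesssim\alpha^{(11)}\lesssim1.7\ {\rm GeV}^{-3}. \tag{30}
$$

Neither end assumes that gluon exchange dominates. The window excludes most of the range $1\le\xi\le3$ used in Ref. [6] and agrees with the extraction $1.6(8)\ {\rm GeV}^{-3}$ [10].

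For the $\psi(2S)$, Ref. [4] bounded only the product of the two first-order lengths. Equation (23) raises that bound by a factor of 1.33. With $\tilde a_{\psi(2S)N}=-0.14$ fm [4], it also gives the separate bound $a^{\rm B}_{\psi(2S)N}\le-0.20$ fm. This statement is restricted to first order, because other channels are open at the $\psi(2S)N$ threshold.

These numbers share the uncertainties of Ref. [4] from $\tilde a_{J/\psi N}$ and from the multipole expansion, and they neglect relativistic corrections. The energy dependence of the polarizabilities can be sizable. As an illustration, take a constant $U$ with $\delta+U_0=1.2$ GeV, roughly the excitation energy of the lightest charmonium hybrids [19], and set $\omega=\Delta/2$. Equation (26) then gives $n_+=1.42$ and $\xi\ge0.53$, so $a_{J/\psi N}\le-0.09$ fm. We therefore do not establish Eq. (28) beyond the energy-independent approximation, although a factor of nine over $a^{\rm CC}$ survives in this example.

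The same example shows a limitation of the dipole description itself. With the tree-level value $Z=1/9$ and $m_c=1.5$ GeV, it gives $\alpha^{(11)}\le1/[3m_c\delta(\delta+U_0)]=0.43\ {\rm GeV}^{-3}$, which is less than $0.53\,|\alpha^{(21)}|$. The factor $Z$ must then be regarded as an effective coupling fixed by the decay data.

In summary, the $1S$, $1P$ and $2S$ masses force $\alpha^{(11)}\ge0.92\,|\alpha^{(21)}|$ for energy-independent polarizabilities, whatever the central $c\bar c$ potential. Rescattering more than compensates for the difference from unity, and closed open-charm channels cannot weaken the resulting bound. The first-order estimate $a_{J/\psi N}\lesssim-0.16$ fm, which relied on an assumed ordering, is thereby replaced by $a_{J/\psi N}\le-0.17$ fm for the full coupled-channel scattering length. A lattice calculation of the response $w(r)$ of a static $c\bar c$ pair would test the condition (11) directly.
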